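# Disorder-induced Anomalous Floquet Insulators of Arbitrary Winding Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on-site disorder can turn a driven two-dimensional lattice that is trivial in every quasi-energy gap into an anomalous Floquet–Anderson insulator. For any disorder strength and any integer $\nu\neq0$, we construct a spatially uniform periodic field under which the clean lattice is trivial. Under the same field, the disordered lattice has only localized bulk states, winding number $\nu$, and conducting edge states at all quasi-energies. The result holds on the honeycomb lattice with any nonzero staggered potential. It also holds for the single-band Anderson model on the square lattice, whose clean limit is trivial under every uniform drive. The mechanism is frequency-selective Landau–Zener transfer.

---

Periodic driving can make an ordinary band structure topological [1]. So can disorder, as in the topological Anderson insulator [2]. Titum, Lindner, Rechtsman and Refael [3] brought the two together. They showed numerically that on-site disorder turns a trivial, circularly driven honeycomb lattice into a Floquet topological Anderson insulator, with Bott index one near zero quasi-energy. The effect was later seen in photonic lattices [4] and extended to resonantly driven quantum wells [5].

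The usual explanation is the Born approximation. Disorder renormalizes a Dirac mass, and so moves the boundary of a topological phase that the clean model already has. For static continuum models this picture has recently been made rigorous [6], although without a proof of localization. Other static mechanisms have been proposed for two-band hosts [7].

Driven systems also have phases with no static analogue [8,9]. In the anomalous Floquet–Anderson insulator (AFAI) [10], every bulk state is localized, yet a winding number protects edge transport at all quasi-energies. Numerical studies find that disorder can favor anomalous phases near a clean transition [11], and there is now evidence for the AFAI in cold atoms [12]. Its indices are rigorously understood when complete localization is assumed [13].

Can disorder create an AFAI from a system that is trivial in every gap? Can it do so when no choice of drive makes the clean system topological? Here we prove that both answers are yes. We keep the hopping, the disorder and the coupling to light of Ref. [3], and design the waveform.

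The Hamiltonian is

$$
H(t)=\sum_{\langle x,y\rangle}t_1e^{i\mathbf A(t)\cdot(\mathbf r_y-\mathbf r_x)}|y\rangle\langle x|+\sum_xE_x|x\rangle\langle x| ,\tag{1}
$$

where the first sum runs over ordered nearest neighbors, at unit distance. On the honeycomb lattice $E_x=\pm M+V_x$, with the sign set by the sublattice. On the square lattice $E_x=V_x$. The $V_x$ are independent and uniform on $[-U_0/2,U_0/2]$. The drive has period $T$, and $U(t)$ is the propagator.

The construction rests on a simple observation. A slow frequency sweep exchanges the two ends of a bond exactly when it passes through their energy difference. In the clean lattice all parallel bonds have the same difference, so a sweep that skips this one frequency moves nothing. Disorder shifts nearly every bond into the swept range. The same field then carries particles around chiral loops.

To state the result, let $\psi_\alpha(t)$ be an orthonormal basis of localized Floquet states. The charge that $\psi_\alpha$ carries along a bond in one period is

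$$
j_\alpha(x\to y)=2\int_0^T\mathrm{Im}\big[\overline{\psi_{\alpha,y}}\,H_{yx}\,\psi_{\alpha,x}\big]dt .
$$

Let $m_\alpha$ be its counterclockwise total across a ray drawn from a fixed plaquette, and put

$$
\mathcal W=\sum_\alpha m_\alpha .\tag{2}
$$

This is the quantized magnetization of Ref. [14]. Under complete localization it equals the winding number at every quasi-energy [13]. It therefore counts edge states, as the Bott index does in Ref. [3].

**Theorem.** *Take the honeycomb lattice with any $M\ne0$, or the square lattice. Fix $t_1>0$, an integer $\nu\neq0$, and $0<u_-\le u_+<\infty$. There is a smooth, periodic, nonrandom $\mathbf A(t)$ with the following properties.*

*(i) At $U_0=0$ the quasi-energy spectrum is gapped. Every band has Chern number zero and every gap has winding number zero.*

*(ii) For each $U_0\in[u_-,u_+]$, almost surely, $U(T)$ has a complete set of exponentially localized eigenstates. For some $c>0$ and every $a>0$,*
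$$\sup_t|U(t)_{xy}|\le C_a\,e^{-c|x-y|+a|x|},$$
*with $C_a$ finite and dependent on the sample.*

*(iii) For the same $U_0$, almost surely, $\mathcal W=\nu$. The absolutely continuous spectrum of the half-plane Floquet operator is the whole unit circle.*

Compared with Ref. [3], the index is arbitrary, the topological window is the entire quasi-energy zone, and no relation between $U_0$, $M$ and $t_1$ is required. In particular, the disorder may be arbitrarily weak and the staggered potential arbitrarily large.

Consider first the honeycomb lattice. A fast, nearly circular carrier switches off two of the three bond directions, as in Ref. [15]. Two sweeps on the remaining direction cover the possible energy differences, except for a narrow notch at the clean value. Cycling through the three directions gives the swap sequence of Ref. [8], but only in a disordered sample. The clean evolution stays close to that of uncoupled sites. Stacking such sequences, one drive can produce any prescribed finite list of nonzero winding numbers as $U_0$ grows.

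The square lattice gives a stronger conclusion. Its clean Bloch propagator is a scalar, so no uniform waveform produces a Chern or winding number. There is no clean topological phase whose boundary disorder could move. Here the random energy differences serve as addresses for individual bonds, in the spirit of frequency-selective global control [16]. We use them to grow a region one plaquette at a time, while shifting particles along its boundary. When the region fills the lattice, only local exchanges and a unit of winding remain. Relating anomalous drives to boundary shifts follows Ref. [17].

An infinite sample contains arbitrarily large regions where these sequences fail. We control them by multiscale analysis, and show that the exact value of $\mathcal W$ can be read off from one typical box. The proofs are in the Supplementary Materials.

The ingredients are those of the photonic setting of Refs. [3,4], where the common path of the waveguides sets $\mathbf A(t)$ and their refractive indices set $E_x$. The honeycomb drive needs $6|\nu|$ sweeps per period. Our estimates, however, require extremely slow sweeps, and the square-lattice sequence is very long. We make no claim about practical parameters, or about the monochromatic drive simulated in Ref. [3].

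To conclude, independent on-site disorder can create a completely localized Floquet phase of any winding number from an entirely trivial system. A single band is enough.

---

# SUPPLEMENTARY MATERIALS

## I. Finite Boxes: Definitions and a Criterion

Label unit cells by $\mathbb Z^2$, so that bonds between different cells form a square lattice. Its plaquettes correspond to those of the original lattice. Distances between sites are maximum-norm distances between their cells.

Let $\Lambda_r(x)=\{y:|y-x|\le r\}$. With periodic boundary conditions we call this box a torus and use the torus distance. The reference plaquette is centered at $(-\frac12,-\frac12)$. The *cut* is the ray from it to the right. If $\hat I(t)$ is the upward current across the cut, set $I=\int_0^TU^\dagger\hat IU\,dt$.

For $\lambda\ge1$, let $\|O\|_\lambda$ be the largest row or column sum of $|O_{xy}|\lambda^{|x-y|}$. This norm is submultiplicative, is invariant under adjoints, and bounds the operator norm. Write $g=t_1T$.

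**Criterion.** *Let $L$ exceed an absolute constant. Suppose $\lambda\ge L^{50}$, $U_0T\ge1$ and $1\le g\le\lambda^{\sqrt L}$. Suppose that on each of the tori $\Lambda_L(0)$ and $\Lambda_{20L}(0)$, with probability at least $1-L^{-31}$:*

*(a) $\|U(t)\|_\lambda\le\lambda^{\sqrt L}$ for $0\le t\le T$.*

*(b) $\|U(T)-D\|_\lambda\le1/\lambda$ for some diagonal unitary $D$.*

*(c) On the larger torus, $\|I-W\|\le1/\lambda$ for a diagonal $W$ with $\sum_{|x|\le L}W_{xx}=\nu$ and $W_{xx}=0$ for $L<|x|\le16L$.*

*Then conclusions (ii) and (iii) hold at this $U_0$.*

Sections II and III construct the drives. Sections IV and V prove the Criterion for the exact Hamiltonian (1).

## II. Chirped Pulses: Details

Fix a bond vector $\mathbf e$. A bond $b=(x,y)$ with $\mathbf r_y-\mathbf r_x=\mathbf e$ has *detuning* $d_b=E_y-E_x$. Let $j_0$ be the first zero of the Bessel function $J_0$, and take

$$
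\mathbf A(t)=[A_\parallel\sin\omega t-\theta(t)]\,\mathbf e+A_\perp\cos(\omega t)\,\mathbf e^\perp,\qquad t_1J_0(A_\parallel)=\gamma ,
$$

with $0\le A_\parallel\le j_0$. Choose $A_\perp=j_0$ on the square lattice, and $A_\parallel^2+3A_\perp^2=4j_0^2$ on the honeycomb lattice. On every bond not parallel to $\mathbf e$, the phase then oscillates with amplitude $j_0$. The carrier average of $H$ is

$$
\bar H(t)=\sum_xE_x|x\rangle\langle x|+\gamma\sum_b\big(e^{-i\theta(t)}|y\rangle\langle x|+\text{h.c.}\big).\tag{S1}
$$

As $\omega\to\infty$, $\int_0^t(H-\bar H)\to0$ uniformly on bounded time intervals. One integration by parts in Duhamel's formula shows that the propagators converge, uniformly in $t$ and in bounded $V$. This holds on any fixed torus, and for the Bloch matrices of the clean lattice. Smoothing jumps of $\mathbf A$ over short times also changes the propagators arbitrarily little. We may therefore work with $\bar H$, choosing $\omega$ and the smoothing last.

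A *wait* is an interval with $\gamma=0$. A *pulse* with window $[d_-,d_+]$ depends on a large parameter $\kappa$. Put $\epsilon=\kappa^{-30}$. The pulse lasts a time $\epsilon^{-2}$, has $\gamma=\kappa\epsilon$, and sweeps $\dot\theta$ linearly from $d_-$ to $d_+$. A bond is *resonant* if $d_b$ lies in the window. Constants in this section are independent of $\kappa$ and of the sample.

**Lemma 1.** *Suppose every $d_b$ is at least a fixed margin away from $d_\pm$, and the resonant bonds are disjoint. Then $\|U(t)\|_\lambda\le C\lambda$ during the pulse, for $1\le\lambda\le\kappa$. At its end,*
$$\|U-S\|_\kappa\le C/\kappa,$$
*where $S$ is a diagonal unitary times the swap of all resonant bonds.*

*The same holds if upward and downward hops across the cut are multiplied by $e^{\pm i\phi}$, with $\phi\in\mathbb C$ and $|\phi|\le1$. In $S$, the swaps across the cut acquire these factors and nothing else changes.*

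*Proof.* Use $s=\epsilon^2t\in[0,1]$ and the interaction picture of the on-site energies. The generator is

$$
G=\frac\kappa\epsilon\sum_b(Y_b+Y_b^\dagger),\qquad Y_b=e^{i\Phi_b(s)/\epsilon^2}|y\rangle\langle x|,\qquad \Phi_b'=d_b-d_--(d_+-d_-)s .
$$

Split $G=G_r+G_n$ into resonant and nonresonant bonds. Operator estimates below are in $\|\cdot\|_\kappa$, so $G=O(\kappa^2/\epsilon)$. Define

$$
K=-\kappa\epsilon\sum_{b\ \rm nonres.}(Y_b-Y_b^\dagger)/\Phi_b' .
$$

Then $K=O(\kappa^2\epsilon)$ and $iK'=G_n+O(\kappa^2\epsilon)$. Writing $U=(1+K)\tilde U$, the generator of $\tilde U$ is

$$
G_r+(GK-KG_r)+O(\kappa^6\epsilon).
$$

The bracket consists of products of two hops. Those that return along the same bond give the real diagonal matrix

$$
Z=\kappa^2\sum_{b\ \rm nonres.}\big(|y\rangle\langle y|-|x\rangle\langle x|\big)/\Phi_b' .
$$

The others move two steps in one direction. They carry phases $e^{i\Psi/\epsilon^2}$ with $\Psi=\pm(\Phi_b+\Phi_{b'})$, so $|\Psi''|=2(d_+-d_-)$.

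Let $B(s)$ be generated by $G_r+Z$. It is unitary and couples only the ends of resonant bonds, so $B=O(\kappa)$. In the frame of $B$, the two-step terms form a matrix $X(s)$ of range at most four. Each entry is a bounded number of terms $fe^{i\Psi/\epsilon^2}$, with $|f|\le C\kappa^2$ and $|f'|\le C\kappa^3/\epsilon$.

In the integral of such a term, the region $|\Psi'|\le\sqrt\epsilon$ contributes at most $C\kappa^2\sqrt\epsilon$. Integration by parts bounds the rest by $C\kappa^3\sqrt\epsilon$. Hence $X=O(\kappa^6)$ and $X_1=\int_0^sX=O(\kappa^7\sqrt\epsilon)$.

Substituting $B^{-1}\tilde U=(1-iX_1)\hat U$ leaves a generator of size $O(\kappa^{13}\sqrt\epsilon)$ for $\hat U$. Uniformly in $s$,

$$
U=B+O(\kappa^{14}\sqrt\epsilon)=B+O(1/\kappa).
$$

It remains to find $B$ on a resonant bond. Up to diagonal phases, its generator is $\epsilon^{-2}(\frac12\Delta\sigma^z+\gamma\sigma^x)$, with $\Delta=\Phi_b'+\epsilon^2(Z_{yy}-Z_{xx})$. The function $\Delta$ is monotone, has bounded first and second derivatives, and changes sign.

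Put $\cot\xi=\Delta/2\gamma$. In the instantaneous eigenbasis the coupling is $\xi'/2$ and the splitting is $\epsilon^{-2}\sqrt{\Delta^2+4\gamma^2}$. Their ratio has supremum and total variation $O(\epsilon^2/\gamma^2)=O(\kappa^{-2})$. Also $\int|\xi'|\le\pi$. One integration by parts therefore bounds the transition amplitude by $C\kappa^{-2}$. At $s=0$ and $s=1$ the eigenvectors are within $O(\gamma)$ of the two site states, in opposite order. This gives the swap.

With $\phi\ne0$, $Z$ is unchanged and each block of $B$ is conjugated by a bounded constant diagonal matrix. All the estimates persist. ∎

A finite sequence of pulses and waits thus assigns to each starting site a classical path. Call the sequence a *$\nu$-loop at scale $L$* if the following hold with probability at least $1-L^{-31}$, on each of the two tori and for each $U_0\in[u_-,u_+]$:

- Lemma 1 applies to every pulse, with a fixed margin.
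- Every path is closed and stays within a fixed distance $R\le L^{1/3}$ of its start.
- On the larger torus, the winding numbers of the paths about the reference plaquette sum to $\nu$.

**Lemma 2.** *For large $L$, a $\nu$-loop satisfies the Criterion once $\kappa$, and then $\omega$, are large enough.*

*Proof.* Put $\kappa=\lambda^{2R+2}$. Let $U_n$ be the propagator of step $n$, and $\Pi_n=S_n\cdots S_1$. Since $\Pi_n$ has range at most $R$,

$$
\|\Pi_n^{-1}U_n\Pi_{n-1}-1\|_\lambda\le C\lambda^{2R}/\kappa=C\lambda^{-2}.
$$

The number of steps is fixed, so multiplying these factors gives

$$
\|U^\phi(T)-De^{i\phi W}\|_\lambda\le C\lambda^{-2}\qquad(|\phi|\le1).\tag{S2}
$$

Here $D$ is a diagonal unitary independent of $\phi$. The entry $W_{xx}$ is the net number of upward crossings of the cut by the path from $x$. It vanishes except near the two ends of the cut, and near the origin it is the winding number.

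Setting $\phi=0$ gives (b). Since $\partial_\phi U^\phi(T)|_{0}=iU(T)I$, Cauchy's estimate applied to (S2) gives (c). At intermediate times $\|U(t)\|_\lambda\le C\lambda^{R+1}$, which gives (a). Finally $g\le C\lambda^{120(R+1)}\le\lambda^{\sqrt L}$, while $T\to\infty$ with $\lambda$. For large $\lambda$ these inequalities are strict, so they survive the passage from $\bar H$ to $H$. ∎

We will find sequences which, *when run twice*, are $2\nu$-loops. Section V ends by showing that this gives (ii) and (iii) for a single run.

## III. Swap Sequences: Two Bands and One Band

### (A) Honeycomb lattice

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the bond vectors leaving one sublattice, in clockwise order. In the clean lattice every detuning has the same value $d_0=\pm2M$. Let *step $i$* consist of two pulses along $\mathbf e_i$, with windows $d_0\pm[\delta,u_++\delta]$.

With probability $1-O(L^2\delta/u_-)$, every bond of the torus has $2\delta\le|d_b-d_0|\le u_+$. Choose $\delta$ so that this probability exceeds $1-L^{-31}$. Parallel bonds are disjoint, so Lemma 1 applies, and step $i$ swaps all bonds along $\mathbf e_i$.

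Under steps $1,2,3,1,2,3$, each particle goes once counterclockwise around a hexagon. Each hexagon is encircled by one particle from each sublattice. This is a $2$-loop. One period of the drive consists of $|\nu|$ copies of $1,2,3$, in reverse order if $\nu<0$, followed by a wait.

In the clean lattice no bond is resonant. Applying the proof of Lemma 1 to a single bond gives

$$
U(\mathbf k,t)=e^{-i\vartheta(t)\sigma^z}+O(1/\kappa),
$$

uniformly in $\mathbf k$ and $t\le T$, with $\vartheta$ independent of $\mathbf k$. Choose the wait, of length at most $\pi/|M|$, so that $\vartheta(T)=\pi/2$ modulo $\pi$. The two bands then lie near $\pm i$. The evolution can be deformed to the $\mathbf k$-independent one without closing either gap. All Chern and winding numbers vanish, which proves (i).

To obtain a list $\nu_1,\dots,\nu_n$, put $u_i=L^{40i}u$ for any $u>0$. Concatenate the sequences for the $\nu_i$, giving the $i$th the windows $d_0\pm[2u_{i-1},2u_i]$. At $U_0=u_i$, all $|d_b-d_0|$ lie in $[3u_{i-1},u_i]$ with probability $1-O(L^{-38})$. Only the $i$th sequence then acts.

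### (B) Square lattice

*Addresses.* Use the windows $[j\delta,(j+1)\delta]$ that meet $[-u_+,u_+]$, omitting $j=-1,0$. The *label* of a bond consists of its direction and the window containing $d_b$. Each label defines a pulse, so a drive is a word in the labels. Call a bond *marked* if its detuning is smaller than that of every bond touching it. Marked bonds are disjoint.

Call a sample on either torus *generic* if:

1. All $|d_b|>\delta$, and detunings of different bonds differ by more than $2\delta$.
2. All $d_b$ are at least $\delta'$ away from $\delta\mathbb Z$.
3. Every plaquette has a marked bond within distance $\log L$.

Each $d_b$ and each $d_b-d_{b'}$ has density at most $1/u_-$. Choosing $\delta$ and then $\delta'$ small makes conditions 1 and 2 as likely as we wish. A bond is marked with a positive probability that does not depend on $U_0$, and these events are independent for bonds at least five apart. So condition 3 fails with probability at most $CL^2e^{-c\log^2L}$. For large $L$, samples are therefore generic with probability at least $1-L^{-31}$.

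In a generic sample all labels are distinct, and they determine which bonds are marked. Each pulse swaps the bond with its label, if there is one.

*Conditional permutations.* On a graph whose edges have distinct labels, a word acts by transposing the ends of the edges it names. Absent labels act trivially. The next lemma is a Goursat-type argument. It uses commutators to impose conditions, as in Ref. [18].

**Lemma 3.** *Let $\Gamma$ be a connected graph with $n\ge7$ vertices and distinct edge labels, and let $\sigma$ be an even permutation of its vertices. Some word in these labels acts as $\sigma$ on $\Gamma$ and trivially on every other connected graph with distinct labels from the same set. Isomorphic labeled graphs are identified.*

*Proof.* For each such graph $\Gamma'$, the action is a homomorphism from the free group on the labels onto the full symmetric group of its vertices. Let $N_{\Gamma'}$ be the kernel.

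Suppose $N_{\Gamma'}$ acts trivially on $\Gamma$. Then $S_n$ is a quotient of the symmetric group of $\Gamma'$, with each generator mapped to the one of the same label. Proper quotients of symmetric groups have order at most six, so this map is an isomorphism. Since $n\neq6$, it is induced by a bijection of vertices. Hence $\Gamma'\cong\Gamma$ as labeled graphs.

For every other $\Gamma'$, the image of $N_{\Gamma'}$ in $S_n$ is a nontrivial normal subgroup, so it contains $A_n$. If two normal subgroups have this property, so does their intersection, because $[N,N']\subset N\cap N'$ and $[A_n,A_n]=A_n$. Intersect over the finitely many $\Gamma'$. Inverse letters can be replaced by the letters themselves. ∎

Let the *patch* of a plaquette $p$ be the labeled square grid of radius $\lceil\log L\rceil+10$ centered on it. A patch is *admissible* if it occurs in some generic sample.

As a labeled graph, an admissible patch determines its embedding in any generic sample up to translation and rotation by $\pi$. Indeed, four-cycles must map to plaquettes and labels fix the two axes, so only reflections need to be excluded. The bottom, right, top and left detunings of a plaquette satisfy $d_1+d_2=d_3+d_4$. A reflected occurrence would give $d_1'+d_4'=d_3'+d_2'$ with $|d_i-d_i'|\le\delta$. Adding the two equations gives $|d_1-d_3|\le2\delta$, contrary to condition 1.

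*Boundary shifts.* For a set $\mathcal S$ of plaquettes, orient its boundary bonds with $\mathcal S$ on the left. A site has zero, one or two outgoing boundary bonds. From a site with exactly one, follow the boundary to the next such site, turning left at sites with two. This defines a permutation $\beta_{\mathcal S}$, which fixes all other sites. Each such walk stays on the rim of one plaquette, so $\beta_{\mathcal S}$ has range one and depends locally on $\mathcal S$. It is the identity when $\mathcal S$ is empty or is the whole torus.

Fix a total order on four-element sets of labels. It orders the plaquettes of a generic sample. Let $\mathcal S(p)$ be the set of plaquettes before $p$, and define

$$
\sigma_p=\beta_{\mathcal S(p)\cup\{p\}}\ \tau_p\ \beta_{\mathcal S(p)}^{-1}.\tag{S3}
$$

Here $\tau_p$ is either the identity or the swap of the marked bond of least detuning within $\log L$ of $p$, whichever makes $\sigma_p$ even. The permutation $\sigma_p$ is supported in the patch of $p$ and determined by it. The rule commutes with translations and with rotation by $\pi$. It is therefore a function of the patch as a labeled graph.

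For each admissible patch, take the word of Lemma 3 for this permutation. Concatenate these words in the order of their central plaquettes, breaking ties arbitrarily, and call the result $\mathsf w$. It is finite and does not depend on the sample.

In a generic sample, each constituent word acts separately on the connected components formed by the bonds with its labels. It performs $\sigma_p$ if its patch occurs at $p$. On every other component it returns all particles to their starting points. Thus $\mathsf w$ performs each $\sigma_p$ once, in order.

By (S3), the permutation after $p$ is $\beta_{\mathcal S(p)\cup\{p\}}\prod_{q\le p}\tau_q$, which has range at most two. Components have $O(\log^2L)$ bonds, so all paths stay within $R=O(\log^2L)$ of their start. The final permutation is a product of swaps on disjoint marked bonds. Hence all paths of $\mathsf w^2$ are closed.

*Total winding.* On the larger torus, let $\mathcal D$ be the square of plaquettes of radius $L$ about the origin. Form an auxiliary sequence of swaps by replacing each set of plaquettes in (S3) by its intersection with $\mathcal D$, and dropping $\tau_p$ for $|p|>L/2$. Keep the original swaps for the steps with $|p|\le L/2$, and for the other components lying within $L/2$ of the origin. Realize the remaining steps by any swaps inside their patches. Particles near the origin keep their original paths.

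Two runs of this sequence give $\beta_{\mathcal D}^2$. Particles on the rim of $\mathcal D$ advance two steps counterclockwise while staying near the rim, so together they cross the cut $+2$ times. All other paths are closed. Every swap moves one particle each way, so the net number of crossings is zero. The closed paths therefore have total winding $-2$.

Thus $\mathsf w^2$ is a $(-2)$-loop. We take $\mathsf w^{|\nu|}$ as one period, reversed if $\nu>0$.

In the clean lattice $d_b=0$ is never resonant, so $U(\mathbf k,T)=1+O(1/\kappa)$ and the spectrum has a gap. Since $U(\mathbf k,t)$ is a scalar, the Berry curvature and the commutator in the winding-number integral of Ref. [9] vanish identically. This proves (i).

## IV. Complete Localization

We now prove the Criterion. In this section and the next, $C$ is an absolute constant unless stated otherwise. The scheme is the multiscale analysis of von Dreifus and Klein and its later refinements [19], applied to solutions of the time-dependent equation.

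For $|z|=1$, a *$z$-solution* on a box satisfies the infinite-lattice Schrödinger equation at the sites of the box, with $\psi(T)=z\psi(0)$ there. Write $|\psi|_y=\max_t|\psi_y(t)|$.

### (A) Two estimates

On a torus with $n$ sites,

$$
\mathbb P\big(\mathrm{dist}(z,\mathrm{spec}\,U(T))\le\eta\big)\le4n^2\eta.\tag{S4}
$$

To see this, note that adding $v$ to every $V_x$ multiplies $U(T)$ by $e^{-ivT}$. Decompose the cube of samples into segments parallel to $(1,\dots,1)$. They start on $n$ faces of area $U_0^{n-1}$. On each segment, the offending values of $v$ have measure at most $n(\pi\eta/T)(1+U_0T/2\pi)$. Dividing by $U_0^n$ and using $U_0T\ge1$ gives (S4).

Next, a $z$-solution on $\Lambda_r(x)$ solves the torus equation with a source $f$ supported on $|y-x|=r$. The entries of $f$ are at most $Ct_1$ times the maximum of $|\psi|$ on the *shell* $|y-x|\in\{r,r+1\}$. With $U$ the torus propagator, Duhamel's formula gives

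$$
\psi(t)=-iU(t)\Big[(z-U(T))^{-1}U(T)\int_0^T+\int_0^t\Big]U(t')^\dagger f(t')\,dt' .\tag{S5}
$$

If $z$ is at distance at least $\eta$ from the torus spectrum, with $\eta\le1$, then

$$
\max_{\Lambda_r(x)}|\psi|\le Cg\,r\,\eta^{-1}\max_{\rm shell}|\psi| .\tag{S6}
$$

### (B) Induction on scales

Put $L_0=L$, $L_{k+1}=\lceil L_k^{3/2}\rceil$, $\mu_0=3/4$ and $\mu_{k+1}=\mu_k-17/\sqrt{L_k}$. For large $L$, all $\mu_k\ge1/2$. Call $\Lambda_{L_k}(x)$ *good at $z$* if every $z$-solution on it obeys

$$
|\psi|_x\le\lambda^{-\mu_kL_k}\max_{|y-x|\le L_k+1}|\psi|_y ,
$$

and *bad* otherwise. This depends only on the disorder inside the box. We claim that for two disjoint boxes of radius $L_k$,

$$
\mathbb P(\text{both are bad at some common }z)\le L_k^{-30}.\tag{S7}
$$

For $k=0$, suppose (a) and (b) hold, and $z$ is at least $L^{-40}$ from the torus spectrum. By (b), $z$ is at least $L^{-40}/2$ from the entries of $D$. A Neumann series gives $\|(z-U(T))^{-1}\|_\lambda\le4L^{40}$. Then (S5) gives the decay factor

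$$
CgL^{40}\lambda^{3\sqrt L-L}\le\lambda^{-3L/4},
$$

so the box is good. Two boxes can therefore both be bad only if a hypothesis fails or their spectra come within $2L^{-40}$. By (S4) and independence, this has probability at most $2L^{-31}+CL^{-34}\le L^{-30}$.

For the inductive step write $\ell=L_k$, $L'=L_{k+1}$ and $\eta=L'^{-40}$. Suppose $\Lambda_{L'}(x)$ has two properties at $z$:

- Every concentric torus of radius $1\le r\le L'$ has its spectrum at least $\eta$ from $z$.
- It does not contain four disjoint bad boxes of radius $\ell$.

The centers of its bad $\ell$-boxes then lie in at most three boxes of radius $2\ell$. So at most $3(4\ell+2)$ radii $r\le L'-\ell-1$ have a bad center on their shell. Let $F(r)=\max_{\Lambda_r(x)}|\psi|$. For every other such radius, (S6) gives

$$
F(r)\le CgL'^{41}\lambda^{-\mu_k\ell}F(r+\ell+2)\le\lambda^{2\sqrt\ell-\mu_k\ell}F(r+\ell+2).
$$

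At least $L'/(\ell+2)-13$ of these radii can be chosen with spacing at least $\ell+2$. Since $F$ is nondecreasing and

$$
(\mu_k\ell-2\sqrt\ell)\Big(\frac{L'}{\ell+2}-13\Big)\ge\mu_{k+1}L',
$$

the box $\Lambda_{L'}(x)$ is good.

By (S4), the first property fails in two disjoint boxes at a common $z$ with probability at most $CL'^8\eta$. Four disjoint bad boxes form two independent pairs, so the second fails for some $z$ with probability at most $CL'^8\ell^{-60}$. Both bounds are $O(L'^{-32})$, which proves (S7).

### (C) Eigenfunctions

Let $\mathcal E_k$ be the event that no two disjoint $L_k$-boxes centered in $\Lambda_{L_{k+2}}(0)$ are bad at a common $z$. It fails with probability at most $CL_k^{-21}$. Almost surely, it holds for all $k$ from some $k_0$ on. With probability at least $1/2$ we can take $k_0=0$.

By the standard generalized eigenfunction expansion, spectrally almost every $z$ has a nonzero, polynomially bounded $z$-solution on the whole lattice. If $|\psi|_x>0$, the boxes centered at $x$ are bad for large $k$. The boxes at distances in $(2L_k,2L_{k+1}]$ from $x$ are then good, so $\psi$ is square summable. Hence $U(T)$ has pure point spectrum.

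Take any orthonormal eigenbasis $\psi_\alpha$, and let $x_\alpha$ maximize $|\psi_\alpha|_x$. Every box centered at $x_\alpha$ is bad at the corresponding eigenvalue.

Given $x=x_\alpha$ and a site $y$, put $\rho=\max(|x|,|y|)$. Take the least $k\ge k_0$ with $3\rho\le L_{k+2}$. Then

$$
L_k\le\ell_\rho:=\max\{L_{k_0},(3\rho)^{2/3}\}.
$$

Starting from $y$, we can apply the good-box inequality at least $(|x-y|-2L_k)/(L_k+1)$ times. Thus $|\psi_\alpha|_y\le\lambda^{-(|x-y|-2\ell_\rho)/3}|\psi_\alpha|_x$.

Completeness and the Cauchy–Schwarz inequality give $\sum_\alpha\big|\partial_t|\psi_{\alpha,x}|^2\big|\le8t_1$. So $\sum_\alpha|\psi_\alpha|_x^2\le1+8g$, and

$$
\sum_{\alpha:\,x_\alpha=x}|\psi_\alpha|_y^2\le9g\,\lambda^{-2(|x-y|-2\ell_\rho)/3}.\tag{S8}
$$

Since $\ell_\rho=o(\rho)$, summing over centers gives, for every $a>0$,

$$
\sum_\alpha|\psi_\alpha|_x|\psi_\alpha|_y\le C_a\,\lambda^{-|x-y|/4}e^{a|x|},\tag{S9}
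$$

with $C_a$ dependent on the sample. The left side bounds $|U(t)_{xy}|$ for all $t$. This proves (ii).

Eigenvalues also have finite multiplicity. Two centers with the same eigenvalue are at most $2\ell_\rho$ apart, so they lie in a bounded set. By (S8), each center carries finitely many states.

## V. Winding Number and Edge States

The currents obey two sum rules. Each $j_\alpha$ is divergence free, because the density of $\psi_\alpha$ is periodic. On each bond $\sum_\alpha j_\alpha=0$, by completeness.

By the first rule, $m_\alpha$ does not depend on the direction of the ray. Choose the axis direction pointing away from $x_\alpha$, along which $|y-x_\alpha|\ge\rho$. Then (S8) shows that the sum (2) converges absolutely. Its part from each eigenspace is a trace, so it does not depend on the basis.

Moving the reference plaquette across a bond $b$ changes $m_\alpha$ by $\pm j_\alpha(b)$. By the second rule, $\mathcal W$ is unchanged. It is therefore a translation-invariant function of the disorder, and by ergodicity it is almost surely constant.

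### (A) Quantization and edge spectrum

We use two known results. If a difference of orthogonal projections is trace class, its trace is an integer [20]. If $U^\dagger PU-P$ is trace class with nonzero trace, for a unitary $U$ and an orthogonal projection $P$, then the absolutely continuous spectrum of $U$ is the unit circle (Ref. [21], Theorem 2.1 and Proposition 2.2).

Let $\chi$ project onto the upper half-plane $x_2\ge0$, let $\chi^\perp=1-\chi$, and let $\chi H\chi$ generate $U_+(t)$. Call a site *right* if $x_1\ge0$ and *left* otherwise, and classify each $\alpha$ by its center. The projection

$$
Q(t)=\sum_{\alpha\ \rm right}|\psi_\alpha(t)\rangle\langle\psi_\alpha(t)|
$$

is periodic and obeys $\dot Q=-i[H,Q]$.

For $x$ above and $y$ below the horizontal axis, $Q_{xy}$ is the sum over right states, or equally minus the sum over left states. Use the side opposite to $x$. In each term, $|x|$, $|y|$ and $|x_\alpha|$ are then at most $2(|x-x_\alpha|+|x_\alpha-y|)$. By (S8), $\sup_t|Q_{xy}|$ is summable over such $x,y$. Hence $\chi Q\chi^\perp$ is trace class, uniformly in $t$.

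Put $Q_+=\chi Q\chi$. Since $Q_+-Q_+^2=\chi Q\chi^\perp Q\chi$ is trace class, $Q_+(0)$ differs by a trace-class operator from its spectral projection $P$ onto $(\frac12,1]$. Moreover,

$$
\frac{d}{dt}\,U_+^\dagger Q_+U_+=-iU_+^\dagger\big(\chi H\chi^\perp Q\chi-\chi Q\chi^\perp H\chi\big)U_+
$$

is trace class. Its trace is the upward current of $Q$ across the horizontal axis. Integrate over a period, and apply the second sum rule on the right half of the axis:

$$
\mathrm{Tr}\big[U_+(T)^\dagger PU_+(T)-P\big]=\sum_{\alpha\ \rm right}\ \sum_{b\ \rm left}j_\alpha(b)-\sum_{\alpha\ \rm left}\ \sum_{b\ \rm right}j_\alpha(b)=-\mathcal W .\tag{S10}
$$

Here $b$ runs over upward bonds crossing the axis, and the sums converge absolutely by (S8). Thus $\mathcal W$ is an integer. If it is nonzero, the absolutely continuous spectrum of $U_+(T)$ is the whole circle.

### (B) Value of the invariant

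Since $\mathcal W$ is a nonrandom integer, it suffices to show $|\mathcal W-\nu|<1$ with positive probability. We work on the event that $k_0=0$ and (c) holds.

If $\rho\ge4L$ and $|x-y|\ge3\rho/4$, the right side of (S8) is at most $9g\lambda^{-\rho/6}$. Call $\alpha$ *near* if $|x_\alpha|\le4L$, and *far* otherwise. Using $g\le\lambda^{\sqrt L}$, each of the sums

$$
\sum_{\alpha\ \rm far}|m_\alpha|,\qquad\sum_{\alpha\ \rm far}\ \sum_{|y|\le L}|\psi_\alpha|_y^2,\qquad\sum_{\alpha\ \rm near}\ \sum_{|y|\ge16L}|\psi_\alpha|_y^2
$$

is at most $\lambda^{-L/2}$.

The third bound shows that there are at most $CL^2$ near states. It also shows that each solves the equation on the torus $\Lambda_{20L}(0)$ up to a source of norm $Ct_1\lambda^{-L/4}$. By Duhamel's formula,

$$
m_\alpha=\langle\psi_\alpha(0)|I|\psi_\alpha(0)\rangle+O(g^2\lambda^{-L/4})\qquad(\alpha\text{ near}).
$$

By the second bound, the near states have total weight at least $1-\lambda^{-L/2}$ on each site with $|y|\le L$. Combining these facts with (c) and $\|W\|\le Cg$,

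$$
\mathcal W=\sum_xW_{xx}\sum_{\alpha\ \rm near}|\psi_{\alpha,x}(0)|^2+O(L^2/\lambda)=\nu+O(L^2/\lambda).
$$

Hence $\mathcal W=\nu$, and the Criterion is proved.

For the drives of Section III, apply the Criterion with $2T$ and $2\nu$. Since $U(T)^2$ has pure point spectrum, so does $U(T)$, and an eigenbasis of $U(T)$ obeys (S8) and (S9). Its currents over one period are half those over two, so $\mathcal W=\nu$. The derivation of (S10) used only (S8), so it applies to one period as well. This completes the proof of the Theorem. ∎

Finally, we identify $\mathcal W$ with the winding number. Shapiro and Tauber [13] consider local, piecewise continuous drives whose Floquet eigenvalues have finite multiplicity. They assume that $|f(U(T))_{xy}|\le C_ae^{-c|x-y|+a|x|}$ for every $a>0$, uniformly over Borel functions $|f|\le1$. They prove that the magnetization then equals both the bulk winding number, at any quasi-energy, and the time-averaged charge pumped along the edge. Section IV(C) verifies these hypotheses. Up to an orientation convention, their magnetization is the average of (2) over two perpendicular rays, and so it is $\mathcal W$.
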